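\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ca}{{\overline{a}}}
\newcommand{\cb}{{\overline{b}}}
\newcommand{\cc}{{\overline{c}}}
\newcommand{\cd}{{\overline{d}}}
\newcommand{\contr}{\operatorname{contr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\pa}{\partial}
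\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\gw}{w_{G}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}
\title[Integral K\"ahler invariants and polynomial division]
{Integral K\"ahler invariants and\\ a division lemma for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexakis and Hirachi proved that a local K\"ahler invariant of geometric
weight at most $n+1$, whose integral over compact $n$-dimensional manifolds is
determined by the K\"ahler class, is the sum of a Chern polynomial and a
divergence. We give a short proof. Contractions of the curvature are encoded by
polynomials in the entries of a square matrix. The divergence then comes from
an elementary division lemma, and the Chern polynomial from divisibility by the
determinant. In the given dimension $n$, the argument yields the decomposition
for every weight.
\end{abstract}

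\maketitle
\tableofcontents

\section{Introduction}

\subsection{The decomposition theorem}
Curvature expressions produced by analysis are often far more complicated than
their integrals. The coefficients in the expansion of the Bergman kernel of a
positive line bundle \cite{Ca}, \cite{Ze} are a good example. They involve
derivatives of the curvature of high order, yet by the Riemann--Roch theorem
their integrals are characteristic numbers. This led Alexakis and Hirachi
\cite{AH} to the following question.

\begin{problem}
Determine, up to divergences, the local K\"ahler invariants $P(g)$ with the
following property:
\begin{equation}\label{hyp}
\begin{gathered}
\text{on every compact K\"ahler manifold $X$ of dimension $n$,}\\
\text{the integral $\textstyle\int_X P(g)\,dV_g$ is constant on each K\"ahler
class.}
\end{gathered}
\end{equation}
\end{problem}

We use the terminology of \cite{AH}. A \emph{local K\"ahler invariant} is given
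by a linear combination, with complex coefficients, of complete contractions
\begin{equation}\label{contr}
\contr\big(\nabla^{k_1}R\otimes\cdots\otimes\nabla^{k_\sigma}R\big)
\end{equation}
of covariant derivatives of the curvature tensor, each unbarred index being
paired with a barred one through the metric. (By Weyl's invariant theory, every
coordinate-independent polynomial in the jets of $g$ and $(\det g)^{-1}$ has
such an expression.) The expression is regarded as fixed, so that $P(g)$ can be
evaluated in any dimension. Leaving one index free gives the \emph{one-form
valued} invariants $T_a(g)$ and $T_\ca(g)$.

If \eqref{contr} has $w$ pairs of indices, its \emph{geometric weight} is
$\gw=w-\sigma$; it is multiplied by $\lambda^{-\gw}$ when $g$ is multiplied by
a constant $\lambda>0$. Its \emph{order} is
\begin{equation}\label{order}
k_1+\dots+k_\sigma=2(w-2\sigma)=2(\gw-\sigma).
\end{equation}
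Finally, let $\omega$ be the K\"ahler form and $\sfR$ the curvature form. A
conjugation-invariant polynomial $\Phi$ on matrices, homogeneous of degree $k$,
defines an invariant $\Ch_\Phi$ by
\begin{equation}\label{chern}
\Ch_\Phi(g)\,\frac{\omega^n}{n!}
=\Phi(\ii\,\sfR)\wedge\frac{\omega^{n-k}}{(n-k)!}
\end{equation}
in dimensions $n\ge k$, and by $\Ch_\Phi=0$ in dimensions $n<k$. The
\emph{Chern polynomials} are the linear combinations of the $\Ch_\Phi$.
Chern polynomials satisfy \eqref{hyp} by Chern--Weil theory, and divergences do
so by Stokes' theorem. We prove the converse.

\begin{maintheorem}
Suppose that a local K\"ahler invariant $P(g)$ of geometric weight $\gw$
satisfies \eqref{hyp} in one dimension $n\ge1$. Then there are a Chern
polynomial $\Ch(g)$ and one-form valued local K\"ahler invariants $T_a(g)$,
$T_\ca(g)$ for which
\begin{equation}\label{main-eq}
P(g)=\Ch(g)+\nabla_\ca T_a(g)+\nabla_a T_\ca(g)
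\end{equation}
in dimension $n$. If $n\ge\gw-1$, they can be chosen so that \eqref{main-eq}
is valid in all dimensions.
\end{maintheorem}

The last assertion is the Main Theorem of \cite{AH}, where it is also observed
that the bound $n\ge\gw-1$ cannot be removed from it. The first assertion needs
no such bound, so it also settles the Problem for the weights $\gw>n+1$, which
are not treated there. For applications to the Bergman and Szeg\H{o} kernels
and to CR $Q$-curvature, see \cite{AH} and \cite{EXX}.

\subsection{A comparison with earlier work}
The corresponding problems for Riemannian metrics and for conformal classes
were solved by Gilkey \cite{Gi2} and Alexakis \cite{Al}. In the K\"ahler case,
the only earlier proof known to us is the original one. We keep its outer
frame \cite[\S2]{AH}: vary a flat torus, polarize, and remove the terms with
the fewest curvature factors first. The difficulty is that a naive integration
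by parts may leave too few derivatives on the K\"ahler potential for the result
to be expressible through the curvature. In \cite[\S3]{AH} this is overcome by
a long sequence of normalizations and nested inductions on patterns of
contractions. Here it is overcome by Lemma~\ref{division}, which involves no
contractions and is proved by induction on one integer.

Several of our tools are borrowed. Replacing a multilinear differential
expression by its symbol is the transform of Gel'fand and Dikii \cite{GD}.
Ball, Currie and Olver \cite{BCO}, \cite{Ol} used it to relate null Lagrangians
to determinantal ideals, and \S\ref{sec:zero} is a simple instance of their
method. That section is also close to Gilkey's characterization of Chern
polynomials by their vanishing in low dimensions \cite{Gi1},
\cite[Theorem~1.1]{GPS}. The exponents of our monomials are the adjacency
matrices of the directed graphs used by Xu \cite{Xu}. Lemma~\ref{division}
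plays the role that the covariant Poincar\'e lemma \cite{BDK} plays in gauge
theory, and Corollary~\ref{cor} can also be deduced from the primary
decomposition of products of linear ideals due to Conca and Herzog \cite{CH}.

None of the results just mentioned is assumed below. Besides basic K\"ahler
geometry, we use only the Nullstellensatz, the irreducibility of the
determinant, and Weyl's first main theorem, which is recalled in
\S\ref{sec:weyl}.

\subsection{An outline of the argument}
A linear combination of complete contractions with $\sigma$ factors is
described, modulo terms with more factors, by a polynomial $f$ in the products
$x_{ij}=\xi_i\cdot\eta_j$. The vectors $\xi_i$ and $\eta_i$ stand for the
unbarred and barred indices of the $i$-th factor, so $f$ is at least quadratic
in each of them. Condition \eqref{hyp} forces $f$ to vanish when
\[
s=\xi_1+\dots+\xi_\sigma\quad\text{and}\quad t=\eta_1+\dots+\eta_\sigma
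\]
are both zero. A divergence corresponds to an expression $s\cdot u+v\cdot t$ in
which $u$ and $v$ are still at least quadratic in each vector.

The main point is to ignore unitary invariance while looking for $u$ and $v$,
and to restore it afterwards by averaging. The variables $\xi$ and $\eta$ then
separate, and one only has to divide a polynomial in $\xi$ by $s$ without
losing orders of vanishing. This is possible whenever the order \eqref{order}
is positive. When the order is zero, $f$ is homogeneous in each vector, and
rescaling the vectors shows that $\det(x_{ij})$ divides $f$. Such an $f$
describes a Chern polynomial.

In \S\ref{sec:reduction} we set up this dictionary and deduce the Main Theorem
from a proposition on polynomials. Its two cases are proved in
\S\ref{sec:positive} and \S\ref{sec:zero}.

\section{Reformulation of the problem in terms of polynomials}
\label{sec:reduction}

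Invariants of geometric weight $0$ are constants, hence Chern polynomials, so
we fix $\gw\ge1$. Let $\calF_\sigma$ be the span of the contractions
\eqref{contr} of geometric weight $\gw$ with at least $\sigma$ factors. Then
$P\in\calF_1$, and $\calF_{\gw+1}=0$ by \eqref{order}. In this section
$1\le\sigma\le\gw$ and $w=\gw+\sigma$. An identity between local invariants is
meant to hold in all dimensions unless a dimension is specified.

\subsection{Local invariants and their symbols}
For $A,B\ge2$, let $R^{(A,B)}$ be the covariant derivative of $R$ of type
$(A-2,B-2)$, symmetrized over all its $A$ unbarred indices and over all its $B$
barred indices. By the Bianchi identities, $R$ and $\nabla R$ are already
symmetric in the indices of each type. By the Ricci identity, reordering
derivatives produces only terms quadratic in the curvature and its derivatives.
Therefore any iterated derivative $\nabla^kR$ with $A$ unbarred and $B$ barred
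indices satisfies
\begin{equation}\label{ricci}
\nabla^kR=R^{(A,B)}+(\text{partial contractions with two factors}).
\end{equation}
The formula is the same in all dimensions, and substituting it into
\eqref{contr} preserves the geometric weight.

A contraction of the symmetric tensors $R^{(A,B)}$ is determined by the numbers
of indices joining the various factors. We record these numbers as exponents.
Let $x=(x_{ij})$ be a $\sigma\times\sigma$ matrix of indeterminates.

\begin{definition}
For a monomial $m=\prod x_{ij}^{m_{ij}}$, put $A_i=\sum_jm_{ij}$ and
$B_j=\sum_im_{ij}$. We call $m$ \emph{acceptable} if all $A_i$ and $B_j$ are at
least $2$. In that case
\[
W[m]=\contr\big(R^{(A_1,B_1)}\otimes\cdots\otimes R^{(A_\sigma,B_\sigma)}\big)
\]
denotes the contraction in which $m_{ij}$ unbarred indices of the $i$-th factor
are paired with barred indices of the $j$-th factor. A polynomial $f(x)$ is
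\emph{acceptable} if its monomials are, and $W[f]$ is then defined by
linearity.
\end{definition}

For example, when $\sigma=2$ the monomials $x_{11}^2x_{22}^2$,
$x_{11}x_{22}x_{12}x_{21}$ and $x_{12}^2x_{21}^2$ give $S^2$, $|\Ric|^2$ and
$|R|^2$, where $S$ is the scalar curvature.

By \eqref{ricci}, every $P\in\calF_\sigma$ can be written as
\begin{equation}\label{leading}
P\equiv W[f]\mod\calF_{\sigma+1},
\end{equation}
with $f$ acceptable and homogeneous of degree $w$. Renumbering the factors does
not change $W[f]$. After averaging, we may thus take $f$ to be
\emph{symmetric}, that is, invariant under $x_{ij}\mapsto x_{\tau(i)\tau(j)}$
for all permutations $\tau\in S_\sigma$.

The \emph{symbol} of $f$ in dimension $n$ is the polynomial
\[
\wh f(\xi,\eta)=f\big((\xi_i\cdot\eta_j)_{i,j}\big),\qquad
\xi_1,\dots,\xi_\sigma,\eta_1,\dots,\eta_\sigma\in\bC^n,
\]
where the dot is the standard bilinear product. Thus $\wh m$ has degree $A_i$
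in $\xi_i$ and degree $B_j$ in $\eta_j$. We write
\[
s=\sum_i\xi_i,\qquad t=\sum_j\eta_j,\qquad
H=\{\xi\in(\bC^n)^\sigma:s=0\}.
\]

\begin{lemma}\label{faithful}
Let $f$ be acceptable, with $\wh f=0$ in dimension $n$. Then $W[f]=0$ in
dimension $n$. If $n\ge\sigma$, then $f=0$.
\end{lemma}

\begin{proof}
Separating the degrees in the vectors $\xi_i$, $\eta_j$, we may assume that all
monomials of $f$ have the same $A_i$ and $B_j$. In a unitary frame, $W[f]$ is
then a multilinear form evaluated on the tensors
$R^{(A_i,B_i)}\in\operatorname{Sym}^{A_i}\bC^n\otimes
\operatorname{Sym}^{B_i}\bC^n$. On the tensors
$\xi_i^{\otimes A_i}\otimes\eta_i^{\otimes B_i}$, which span these spaces, the
form takes the value $\wh f(\xi,\eta)=0$. Hence the form is zero. If
$n\ge\sigma$, every $\sigma\times\sigma$ matrix equals $(\xi_i\cdot\eta_j)$ for
some $\xi$, $\eta$, so $f=0$.
\end{proof}

\subsection{Divergences and Chern polynomials}\label{sec:examples}
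To record a free unbarred index on the $k$-th factor we use the formal product
$m\xi_k$. Its numbers $A_i$, $B_j$ are those of the monomial $m$, except that
$A_k$ is increased by one. If they are all at least $2$, we call $m\xi_k$
acceptable, and the rule above defines a one-form valued invariant
$W[m\xi_k]_a$. Increasing $B_k$ instead, we define acceptable products
$m\eta_k$ and invariants $W[m\eta_k]_\ca$. The Leibniz rule and \eqref{ricci}
give, for $\deg m=w-1$,
\begin{equation}\label{leibniz}
\begin{aligned}
\nabla_\ca W[m\xi_k]_a&\equiv W\big[m\,(x_{k1}+\dots+x_{k\sigma})\big],\\
\nabla_a W[m\eta_k]_\ca&\equiv W\big[m\,(x_{1k}+\dots+x_{\sigma k})\big]
\end{aligned}
\qquad\mod\calF_{\sigma+1}.
\end{equation}
A linear combination of the polynomials on the right of \eqref{leibniz}, with
$m\xi_k$, respectively $m\eta_k$, acceptable, will be called a \emph{formal
divergence}. The symbols of these two kinds of polynomials are
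\begin{equation}\label{divsymbol}
(\wh m\,\xi_k)\cdot t\quad\text{and}\quad s\cdot(\wh m\,\eta_k).
\end{equation}

Next, for $\kappa\in S_\sigma$ put $x_\kappa=\prod_ix_{i\kappa(i)}$. Expanding
the determinant, we find
\begin{equation}\label{det}
W[x_\kappa\det x]=\sum_{\tau\in S_\sigma}\sgn(\tau)\prod_{i=1}^\sigma
R_{a_{\kappa(i)}\ca_i\,c_{\tau(i)}\cc_i}.
\end{equation}
This is a Chern polynomial. Indeed, for $n\ge\sigma$ and any $(1,1)$-forms
$\beta^i=\ii\,\beta^i_{c\cd}\,dz^c\wedge d\ol z^d$, expansion in a unitary
frame gives
\[
\beta^1\wedge\dots\wedge\beta^\sigma\wedge\frac{\omega^{n-\sigma}}{(n-\sigma)!}
=\sum_{\tau\in S_\sigma}\sgn(\tau)\prod_{i=1}^\sigma\beta^i_{c_{\tau(i)}\cc_i}
\;\frac{\omega^n}{n!},
\]
and for $n<\sigma$ the alternating sum is zero. As
$\sfR_{a\cb}=R_{a\cb c\cd}\,dz^c\wedge d\ol z^d$, comparison with \eqref{chern}
shows that \eqref{det} equals $\Ch_\Phi$ for
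$\Phi(M)=\prod_iM_{a_{\kappa(i)}\ca_i}$. This $\Phi$ is the product of the
traces $\tr M^\ell$, with $\ell$ running over the cycle lengths of $\kappa$.

\subsection{Variation of the flat metric}
The hypothesis \eqref{hyp} enters only through the next lemma.

\begin{lemma}\label{variation}
Let $P\in\calF_\sigma$ satisfy \eqref{hyp} in dimension $n$, and let $f$ be a
symmetric polynomial as in \eqref{leading}. Then $\wh f=0$ on $H\times H$.
\end{lemma}

\begin{proof}
Let $\Gamma=\bZ[\ii]^n$ and $X=\bC^n/\pi\Gamma$. For a real function
$\phi\in C^\infty(X)$ and small $\epsilon$, the metrics
$g_\epsilon=(\delta_{ab}+\epsilon\,\pa_a\pa_\cb\phi)$ lie in one K\"ahler
class. We choose the sign of $R$ so that
$R^{(A,B)}=\epsilon\,\pa^A\ol\pa{}^B\phi+O(\epsilon^2)$, where
$\pa^A\ol\pa{}^B\phi$ is the tensor of partial derivatives of type $(A,B)$.
Then
\[
P(g_\epsilon)\,dV_{g_\epsilon}
=\epsilon^\sigma L(\phi,\dots,\phi)\,dV_{g_0}+O(\epsilon^{\sigma+1}),
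\]
where $L(\psi_1,\dots,\psi_\sigma)$ is obtained from $W[f]$ by putting
$\pa^{A_i}\ol\pa{}^{B_i}\psi_i$ in place of the $i$-th factor of each term and
contracting with $g_0$. By \eqref{hyp},
$\int_XL(\phi,\dots,\phi)\,dV_{g_0}=0$. Since $L$ is symmetric and complex
multilinear, polarization gives $\int_XL(\psi_1,\dots,\psi_\sigma)\,dV_{g_0}=0$
for all smooth complex functions $\psi_i$.

For $\xi\in H\cap\Gamma^\sigma$, the functions
$\psi_i=\exp(\xi_i\cdot z-\ol\xi_i\cdot\ol z)$ are defined on $X$ and have
product $1$. Hence $L(\psi_1,\dots,\psi_\sigma)$ is the constant
$\wh f(\xi,-\ol\xi)$, which must be zero. As $H\cap\Gamma^\sigma$ is a lattice
of full rank in $H$, the polynomial $\wh f(\xi,-\ol\xi)$ vanishes for all
$\xi\in H$. Complex linear coordinates on $H$ and their conjugates are
algebraically independent, so $\wh f$ vanishes on $H\times H$.
\end{proof}

\subsection{The main proposition}
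What remains is a statement about polynomials.

\begin{proposition}\label{mainprop}
Let $f$ be an acceptable polynomial in the entries of a $\sigma\times\sigma$
matrix, homogeneous of degree $w$, whose symbol in dimension $n$ vanishes on
$H\times H$.

\smallskip\noindent
{\rm(a)} If $w>2\sigma$, there is a formal divergence $D$ with $\wh f=\wh D$ in
dimension $n$.

\smallskip\noindent
{\rm(b)} Let $w=2\sigma$. If $n<\sigma$, then $\wh f=0$ in dimension $n$. If
$n\ge\sigma-1$, then $f$ is a linear combination of the polynomials
$x_\kappa\det x$, $\kappa\in S_\sigma$.
\end{proposition}

\begin{proof}[Proof of the Main Theorem, assuming Proposition \ref{mainprop}]
We prove the theorem for $P\in\calF_\sigma$ by descending induction on
$\sigma$. Choose a symmetric $f$ as in \eqref{leading}. By
Lemma~\ref{variation}, the proposition applies to $f$.

If $\sigma=\gw$, then $P=W[f]$ and $w=2\sigma$. When $n\ge\gw-1$, part (b) and
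\eqref{det} show that $P$ is a Chern polynomial in all dimensions. Otherwise
$P=0$ in dimension $n$, by part (b) and Lemma~\ref{faithful}.

If $\sigma<\gw$, then $w>2\sigma$. Take $D$ from part (a). By \eqref{leibniz}
there are $T_a$, $T_\ca$ and $P'\in\calF_{\sigma+1}$ such that, in all
dimensions,
\[
P=W[f-D]+\nabla_\ca T_a+\nabla_aT_\ca+P'.
\]
By Lemma~\ref{faithful}, the term $W[f-D]$ vanishes in dimension $n$. If
$n\ge\gw-1$, then $n\ge\sigma$, so $f=D$ and this term vanishes in all
dimensions. In either case $P'$ satisfies \eqref{hyp} in dimension $n$ by
Stokes' theorem, and the induction hypothesis applies to $P'$.
\end{proof}

\section{Proof of Proposition \ref{mainprop} (a): positive order}
\label{sec:positive}

\subsection{The division lemma}
Only the variables $\xi_1,\dots,\xi_\sigma\in\bC^n$ occur in this subsection,
and $\sigma\ge1$ is arbitrary. A \emph{$p$-form of degree $q$} is a polynomial
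map $(\bC^n)^\sigma\to\bigwedge^p\bC^n$ that is homogeneous of degree $q$; it
is zero if $p<0$ or $q<0$. Thus $s=\xi_1+\dots+\xi_\sigma$ is a $1$-form of
degree $1$. We write $s=\sum_as_ae_a$ in the standard basis. The first lemma is
the familiar exactness of the Koszul complex.

\begin{lemma}\label{koszul}
Let $\theta$ be a $p$-form of degree $q$ with $p<n$ and $s\wedge\theta=0$. Then
$\theta=s\wedge\beta$ for a $(p-1)$-form $\beta$ of degree $q-1$.
\end{lemma}

\begin{proof}
Use $s,\xi_2,\dots,\xi_\sigma$ as coordinates. We may assume that $\theta$ is
homogeneous in $s$, of degree $r$ say. Let
$\delta=\sum_a\iota_a\,\pa/\pa s_a$, where $\iota_a$ is the interior product
dual to $e_a$. Euler's formula gives
$\delta(s\wedge\theta)+s\wedge\delta\theta=(n-p+r)\theta$, so we can take
$\beta=\delta\theta/(n-p+r)$.
\end{proof}

Let $\alpha=(\alpha_1,\dots,\alpha_\sigma)$ be a list of nonnegative integers
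with sum $|\alpha|$. We call a form \emph{$\alpha$-acceptable} if each of its
monomials has degree at least $\alpha_i$ in $\xi_i$, for every $i$.

\begin{lemma}\label{division}
Let $\theta$ be a $p$-form of degree $q\ge|\alpha|$, with $p<n$. If
$s\wedge\theta$ is $\alpha$-acceptable, then
$s\wedge\theta=s\wedge\wt\theta$ for an $\alpha$-acceptable $p$-form
$\wt\theta$ of degree $q$.
\end{lemma}

\begin{proof}
We use induction on $|\alpha|$, for all $\sigma$, $p$, $q$ at once. If
$|\alpha|=0$ or $\sigma=1$, then $\theta$ itself is $\alpha$-acceptable, in the
second case because $q\ge|\alpha|$. Otherwise, renumber the vectors so that
$\alpha=(\alpha',k+1)$ with $k\ge0$, and put $s'=s-\xi_\sigma$.

By the induction hypothesis for $(\alpha',k)$, we may assume that $\theta$ is
$(\alpha',k)$-acceptable. Separating the terms of degree exactly $k$ in
$\xi_\sigma$, we write
\[
\theta=\sum_{|\mu|=k}\xi_\sigma^\mu\,\theta_\mu+\theta_+ .
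\]
Here $\xi_\sigma^\mu$ runs over the monomials of degree $k$ in the components
of $\xi_\sigma$, the $\theta_\mu$ are $\alpha'$-acceptable $p$-forms of degree
$q-k$ in $\xi_1,\dots,\xi_{\sigma-1}$, and $\theta_+$ is $\alpha$-acceptable.

The part of $s\wedge\theta$ of degree $k$ in $\xi_\sigma$ is
$\sum\xi_\sigma^\mu\,s'\wedge\theta_\mu$, and it vanishes by assumption. So
$s'\wedge\theta_\mu=0$, and Lemma~\ref{koszul} gives
$\theta_\mu=s'\wedge\beta_\mu$, where $\beta_\mu$ is a $(p-1)$-form in
$\xi_1,\dots,\xi_{\sigma-1}$ of degree $q-k-1\ge|\alpha'|$. By the induction
hypothesis for $\alpha'$, we may choose $\beta_\mu$ to be
$\alpha'$-acceptable. Put $\beta=\sum\xi_\sigma^\mu\beta_\mu$. Then
\[
\wt\theta=\theta-s\wedge\beta=\theta_+-\xi_\sigma\wedge\beta
\]
is $\alpha$-acceptable, and $s\wedge\wt\theta=s\wedge\theta$.
\end{proof}

Let $E_q$ be the space of $(2,\dots,2)$-acceptable scalar polynomials in $\xi$
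that are homogeneous of degree $q$.

\begin{corollary}\label{cor}
If $w>2\sigma$ and $h\in E_w$ vanishes on $H$, then $h=\sum_as_ah_a$ with
$h_a\in E_{w-1}$.
\end{corollary}

\begin{proof}
In the coordinates $s,\xi_2,\dots,\xi_\sigma$, every monomial of $h$ contains
some $s_a$. Hence $h\,e_1\wedge\dots\wedge e_n=s\wedge\theta$ for an
$(n-1)$-form $\theta$ of degree $w-1\ge2\sigma$. Apply Lemma~\ref{division}
with $\alpha=(2,\dots,2)$, and take for the $h_a$ the components of
$\wt\theta$, with suitable signs.
\end{proof}

\subsection{Construction of the divergence}\label{sec:weyl}
Let $\gamma\in U(n)$ act by $\xi_i\mapsto\gamma\xi_i$ and
$\eta_j\mapsto\ol\gamma\eta_j$. The first main theorem of invariant theory
\cite{We} states that, for any finite numbers of vectors $\xi_i$ and $\eta_j$
in $\bC^n$, the invariant polynomials are exactly the polynomials in the
products $\xi_i\cdot\eta_j$.

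\begin{proof}[Proof of Proposition \ref{mainprop} {\rm(a)}]
We have $\wh f\in E_w\otimes E_w$, with $\xi$ as the variable of the first
factor and $\eta$ as that of the second. Write $E_w=K\oplus C$, where $K$
consists of the polynomials vanishing on $H$. Restriction to $H\times H$ kills
$K\otimes E_w+E_w\otimes K$ and is injective on $C\otimes C$. Therefore
$\wh f\in K\otimes E_w+E_w\otimes K$, and Corollary~\ref{cor} gives
\begin{equation}\label{uv}
\wh f=s\cdot u+v\cdot t,
\end{equation}
where $u$ and $v$ are $\bC^n$-valued polynomials with components in
$E_{w-1}\otimes E_w$ and $E_w\otimes E_{w-1}$, respectively.

Replace $u$ and $v$ by the averages over $\gamma\in U(n)$ of
\[
\ol\gamma^{\,-1}u(\gamma\xi,\ol\gamma\eta)\quad\text{and}\quad
\gamma^{-1}v(\gamma\xi,\ol\gamma\eta).
\]
Equation \eqref{uv} persists because $\wh f$ is invariant. The components stay
in the same spaces because the action preserves the degree in each vector. Now
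$\xi_0\cdot u$, with an additional vector $\xi_0$, is an invariant polynomial
that is linear in $\xi_0$. Apply the first main theorem to each of its parts of
fixed degrees in the vectors. It follows that $u$ is a linear combination of
terms $\wh m\,\eta_k$ with $m\eta_k$ acceptable and $\deg m=w-1$. In the same
way, $v$ is a linear combination of terms $\wh m\,\xi_k$ with $m\xi_k$
acceptable and $\deg m=w-1$. By \eqref{divsymbol}, the right side of
\eqref{uv} is the symbol of a formal divergence.
\end{proof}

\section{Proof of Proposition \ref{mainprop} (b): order zero}
\label{sec:zero}

Since $w=2\sigma$, every monomial of $f$ has $A_i=B_j=2$ for all $i$, $j$. Thus
$\wh f$ is homogeneous in each vector separately. As it vanishes on
$H\times H$, it vanishes whenever
\[
\sum_i\lambda_i\xi_i=0\quad\text{and}\quad\sum_j\mu_j\eta_j=0
\]
with all coefficients $\lambda_i$, $\mu_j$ nonzero. Every linearly dependent
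family is a limit of families having such a relation: given a relation in
which, say, $\lambda_1\ne0$, perturb the zero coefficients and solve for the
first vector. By continuity, $\wh f(\xi,\eta)=0$ whenever each of the families
$\xi$ and $\eta$ is linearly dependent. If $n<\sigma$ this is always the case,
so $\wh f=0$.

Suppose that $n\ge\sigma-1$. A singular $\sigma\times\sigma$ matrix $x$ factors
through $\bC^{\sigma-1}$, so $x_{ij}=\xi_i\cdot\eta_j$ with all the vectors in
$\bC^{\sigma-1}\subset\bC^n$. Both families are then dependent, and hence
$f(x)=0$. Since the determinant is irreducible, the Nullstellensatz gives
$f=h\det x$ for a polynomial $h$. Now $f$ is homogeneous of degree two in each
row and each column of $x$, and $\det x$ is homogeneous of degree one. So $h$
has degree one in each row and each column, which means that it is a linear
combination of the monomials $x_\kappa$. This proves
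Proposition~\ref{mainprop}, and with it the Main Theorem. \qed

\end{document}
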